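\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Regularity Conditions for the Identifiability of Diffusion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
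The regularity needed to determine a scalar coefficient $a$ from one solution of $-\dv(a\nabla u)=f$ with zero boundary values is studied, for $f\neq0$ almost everywhere and of arbitrary sign. In two dimensions, identifiability is shown for all measurable uniformly elliptic coefficients. In any dimension, for bounded $f$, two coefficients with the same solution are shown to agree if $a\in C^{0,\alpha}$ and $b/a\in H^s$ with $\alpha>0$ and $\alpha+s\ge\frac12$. From dimension three on, this fails whenever $\alpha+s<\frac12$, even for positive $f$. The critical exponent is $\frac14$ if both coefficients are H\"older continuous, and $\frac12$ if only one is. In these dimensions, every bounded $f$ admits two distinct H\"older continuous coefficients with the same solution.
\end{abstract}

\maketitle

\section{Introduction}

Recovering a permeability or a conductivity from interior values of one potential is a basic inverse problem. This paper determines how rough the coefficient may be before the recovery becomes ambiguous.

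Let $D\subset\R^d$, $d\ge2$, be a bounded domain and $V:=H^1_0(D)$. Fix $f\in V'$, $\varphi\in H^1(D)$ and $0<\lambda<\Lambda$. For $a$ in
\[
\cA:=\{a\in L_\infty(D):\lambda\le a\le\Lambda\},
\]
let $u_a\in\varphi+V$ be the solution of
\begin{equation}\label{pde}
\int_D a\nabla u_a\cdot\nabla v\dd x=f(v),\qquad v\in V.
\end{equation}
\emph{Identifiability} means that $u_a=u_b$ implies $a=b$.

\subsection{Main Results and Relation to Previous Work}

Early results \cite{Ri,CG} read \eqref{pde} as a transport equation for $a\in C^1$. Bonito, Cohen, DeVore, Petrova and Welper \cite{Bo} obtained identifiability and stability for bounded $f\ge c>0$ and $a,b\in H^s\cap VMO$, $s>\frac12$, on $C^1$ domains. They asked whether any $f$ makes $a\mapsto u_a$ injective on all of $\cA$ when $d\ge2$. Bachmayr and Nguyen \cite{BN} removed the sign condition on $f$ for $a,b\in BV(D)\cap C^{0,\alpha}(\bar D)$ on $C^{1,\alpha}$ domains, and also left the case $a,b\in\cA$ open. We know of no later weakening of these regularity assumptions.

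Theorem \ref{main} contains the main theorem of \cite{BN} and needs no regularity of $D$. Together with Theorems \ref{sharp} and \ref{every}, it gives the following picture for $\varphi=0$ and $f\neq0$ a.e.
\begin{enumerate}[(1)]
\item For $d=2$ and locally integrable $f$, identifiability holds in all of $\cA$. This answers the question of \cite{Bo} in the plane.
\item For $d\ge3$ and $\alpha>0$, the conditions $a\in C^{0,\alpha}$, $b/a\in H^s$ ensure identifiability for all bounded $f$ if and only if $\alpha+s\ge\frac12$. In particular, $a\in C^{0,1/2}$ is identifiable among all $b\in\cA$, and the exponent $\frac12$ cannot be lowered.
\item For $d\ge3$ and bounded $f$, identifiability in $C^{0,\alpha}\cap H^s$ holds if $\alpha>\frac14$ or $\alpha+s\ge\frac12$. It can fail if $\alpha<\frac14$ and $\alpha+s<\frac12$. So the exponent $\frac12$ in \cite{Bo} is optimal.
\item For $d\ge3$, no bounded $f$ makes $a\mapsto u_a$ injective, even on H\"older continuous coefficients. So $BV$ cannot simply be deleted from the assumptions of \cite{BN}.
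\end{enumerate}

The problem is one of chain rules for the divergence. In the plane we follow the level set method of Alberti, Bianchini and Crippa \cite{ABC}, developed further in \cite{BG}. Gusev and Korobkov \cite{GK} used it to prove the chain rule for divergence-free planar $L_2$ fields. Our additional point is that ellipticity prevents the source from acting on the critical set, where the method would break down.

In higher dimensions, the commutator estimates of \cite{DL,CET} would require $\alpha+2s\ge1$. We reach $2\alpha+2s\ge1$ by using that the transporting field is a gradient. Failure of the chain rule for general fields with $d\ge3$ is known \cite{De,CGSW}; for regularity thresholds in transport see also \cite{CCS,Hu}. In our counterexamples the field must be the gradient of the solution itself. The recent nonuniqueness example for Calder\'on's problem with measurable conductivities \cite{OA} concerns boundary data, and is not used here.

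\subsection{The Role of Sign Changes}

Suppose that $u_a=u_b=:u$, and write
\[
E:=\nabla u,\qquad h:=b-a,\qquad \rho:=h/a,\qquad\sigma:=aE .
\]
Then $\dv\sigma=-f$ and $\dv(hE)=0$. As in \cite{BN}, some condition at the boundary is needed. We use
\begin{equation}\label{bc}
\varphi\in\R+V\qquad\text{or}\qquad\liminf_{\eps\to0}\frac1\eps\int_{\{\dist(x,\partial D)<\eps\}}|a-b|\,|\nabla u_a|\dd x=0 .
\end{equation}

\begin{prop}\label{reduce}
If \eqref{bc} holds and
\begin{equation}\label{key}
\dv(|h|E)=0\quad\text{in }D,
\end{equation}
then $hE=0$ a.e.
\end{prop}

\begin{proof}
We may test \eqref{key} with any $v\in V$. If $u-c\in V$, we get $\int_D|h||E|^2=0$. Otherwise take $v=\chi_\eps\arctan u$, where $\chi_\eps=\min\{1,(2\dist(\cdot,\partial D)/\eps-1)_+\}$. Fatou's lemma gives $\int_D|h||E|^2/(1+u^2)=0$.
\end{proof}

Thus the task is to exclude sign changes of $h$ along gradient lines. They can occur if $f$ is a measure. On the planar annulus $1<|x|<e^2$, take $a$ constant, $u=1-|1-\log|x||$ and $h=\eps\sign(1-\log|x|)$. Then $hE=\eps x/|x|^2$ is divergence-free, $E\ne0$, and $f$ is a positive measure on a circle. So integrable sources cannot be replaced by measures in case (i) below.

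\section{Identifiability of Rough Coefficients}

\begin{theorem}\label{main}
Let $a,b\in\cA$ satisfy $u_a=u_b$ and \eqref{bc}. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $d=2$ and $f\in L_{1,\loc}(D)$;
\item $f\in L_{\infty,\loc}(D)$, $a\in C^{0,\alpha}_\loc(D)$ and $b/a\in H^s_\loc(D)$, where $\alpha>0$, $s\ge0$ and $\alpha+s\ge\frac12$;
\item $\nabla u_a$ is continuous in $D$ and $a-b\in BV_\loc(D)$.
\end{enumerate}
Then $(a-b)\nabla u_a=0$ a.e. Moreover, $a=b$ a.e.\ under each of these conditions:
\begin{enumerate}[\rm(A)]
\item $\nabla u_a\neq0$ a.e.;
\item $a-b$ is continuous and $f$ vanishes on no nonempty open subset of $D$;
\item $f\in L_{1,\loc}(D)$ and $f\neq0$ a.e.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 2]{BN}, with $\varphi\in C^{1,\alpha}(\bar D)$ as used in its proof, one has $u_a\in C^1(\bar D)$. Hence (iii) and \eqref{bc} hold, and that theorem is a special case. The consequences in (3) above follow from (ii), since $C^{0,\alpha}\subset H^s_\loc$ for $s<\alpha$.
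\end{remark}

Below, $C$ denotes constants that may change between occurrences, and $kB$ is the concentric dilate of a ball $B$.

\subsection{The Critical Set}

For the Laplacian, the next statement is contained in \cite{APR}.

\begin{lemma}\label{crit}
Let $a\in\cA$ and $f\in L_{1,\loc}(D)$. Then $f=0$ a.e.\ on $\{\nabla u_a=0\}$.
\end{lemma}

\begin{proof}
Write $u=u_a$. Let $x_0$ be a Lebesgue point of $f$ and a density point of $\{\nabla u=0\}$. Put $B_r=B(x_0,r)$ and $m(r)=\fint_{B_r}|\nabla u|$, and fix $1<q<d/(d-1)$. Split $u=v+z$ on $B_r$, where $\dv(a\nabla v)=0$ and $z\in H^1_0(B_r)$. Duality with the $L_\infty$ estimate \cite[Theorem 8.16]{GT} gives
\[
\Bigl(\fint_{B_r}|\nabla z|^q\Bigr)^{1/q}\le Cr\fint_{B_r}|f|\le Cr .
\]
Caccioppoli's inequality, local boundedness \cite[Theorem 8.17]{GT} and the Sobolev--Poincar\'e inequality give $(\fint_{B_{r/2}}|\nabla v|^2)^{1/2}\le C\fint_{B_r}|\nabla v|$. Hence $(\fint_{B_{r/2}}|\nabla u|^q)^{1/q}\le C(m(r)+r)$.

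Since $x_0$ is a density point, H\"older's inequality yields $m(r/2)\le o(1)(m(r)+r)$. Therefore $m(r)/r\to0$ along $r=2^{-k}$. Testing \eqref{pde} with a bump function on $B_r$ gives $|f(x_0)|\le Cm(r)/r+o(1)$, so $f(x_0)=0$.
\end{proof}

\subsection{Measurable Coefficients in the Plane}

We use the decomposition into monotone functions from \cite{BT}, in the Sobolev form stated in \cite[Section 1]{GK}, together with \cite[Theorem 7]{ACMM}.

\begin{theorem}\label{mono}
For compactly supported $\psi\in H^1(\R^2)$ there are at most countably many compactly supported $\psi_i\in H^1(\R^2)$ with the following properties. Up to null sets, the sets $\{\nabla\psi_i\ne0\}$ partition $\{\nabla\psi\neq0\}$, and $\nabla\psi_i=\nabla\psi$ on the $i$th set. For a.e.\ $t$, the reduced boundary of $\{\psi_i>t\}$ is empty or a rectifiable Jordan curve, up to an $\cH^1$-null set.
\end{theorem}

We also need a version of the reduction to curves in \cite{ABC}.

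\begin{lemma}\label{curve}
Let $\gamma$ parametrize a Jordan curve by arc length, let $B$ be a disc, and let $J=\gamma^{-1}(B)$. If $F,g\in L_1(J)$ and $\int_JF\,(\chi\circ\gamma)'=\int_Jg\,\chi\circ\gamma$ for all $\chi\in C_c^\infty(B)$, then $F'=-g$ in $J$.
\end{lemma}

\begin{proof}
Let $[r_1,r_2]\subset J$ be a proper subarc whose endpoints are Lebesgue points of $F$ with $|\gamma'(r_i)|=1$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. On a fixed short arc around $\gamma(r_i)$ put
\[
\chi(x)=\vartheta\bigl((-1)^{i+1}(x-\gamma(r_i))\cdot\gamma'(r_i)/\eps\bigr).
\]
Put $\chi=1$ on the rest of $\gamma([r_1,r_2])$, and $\chi=0$ on the rest of the curve. For small $\eps$, this is locally the restriction of a smooth function, because $\gamma$ is a homeomorphism onto its image. By a partition of unity it extends to an element of $C^\infty_c(B)$. The function $(\chi\circ\gamma)'$ is $O(1/\eps)$, is supported within $2\eps$ of $r_1$ and $r_2$, and has integrals $1$ and $-1$ there. As $\eps\to0$ we get $F(r_1)-F(r_2)=\int_{r_1}^{r_2}g$.
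\end{proof}

\begin{prop}\label{plane}
In case {\rm(i)}, \eqref{key} holds.
\end{prop}

\begin{proof}
Let $B\Subset D$ be a disc. Choose a compactly supported $\psi\in H^1(\R^2)$ with $\nabla^\perp\psi=hE$ in $B$, and let $\phi=\psi_i$ be one of the functions of Theorem \ref{mono}. Then $\sigma\cdot\nabla\phi=0$ and $|\nabla\phi|\le(\Lambda/\lambda)|\sigma|$ in $B$. By Lemma \ref{crit} we can choose Borel representatives such that $f=0$ wherever $\sigma=0$.

Let $Z=\{x\in B:\nabla\phi=0\}$. After a null set is removed, $Z$ is a countable union of sets on which $\phi$ agrees with a $C^1$ function whose gradient vanishes there. By the coarea formula, $Z_t:=Z\cap\phi^{-1}(t)$ is $\cH^1$-null for a.e.\ $t$.

Let $\Gamma_t$ be the part in $B$ of the reduced boundary of $\{\phi>t\}$. Apply the coarea formula off $Z$, and disintegrate Lebesgue measure on $Z$ with respect to $\phi$. This gives measures
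\[
\nu_t=|\nabla\phi|^{-1}\cH^1|_{\Gamma_t}+\kappa_t,\qquad\kappa_t\text{ concentrated on }Z_t,
\]
such that for $g\in L_1(B)$ the absolutely continuous part of $\phi_\#(g\dd x)$ has density $\int g\dd\nu_t$.

Test \eqref{pde} with $\zeta(\phi)\chi$, where $\zeta\in C^1_c(\R)$ and $\chi\in C_c^\infty(B)$. Since $\sigma\cdot\nabla\phi=0$, we obtain $\phi_\#((\sigma\cdot\nabla\chi-f\chi)\dd x)=0$. Using a countable dense set of $\chi$, we find that for a.e.\ $t$ the finite measure $T=\sigma\nu_t$ satisfies
\begin{equation}\label{level}
\dv T=-f\nu_t\quad\text{in }B .
\end{equation}

Such a measure does not charge $\cH^1$-null sets. Indeed, \eqref{level} gives $|\int\zeta'(x_j)\chi\dd T_j|\le C_\chi\|\zeta\|_\infty$, so the projection of $\chi T_j$ to the $x_j$-axis is absolutely continuous. As $\chi$ is arbitrary, $T_j$ vanishes on $\{x_j\in N\}$ for each Borel null set $N\subset\R$. We conclude that $\sigma=0$ holds $\kappa_t$-a.e. Then also $f=0$ holds $\kappa_t$-a.e., so $\kappa_t$ drops out of \eqref{level}.

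For a.e.\ $t$, the field $\sigma$ is tangent to $\Gamma_t$. In an arc length parametrization we thus have $\sigma/|\nabla\phi|=F\gamma'$ with $|F|\ge\lambda/\Lambda$. By \eqref{level} and Lemma \ref{curve}, $F$ is continuous. So it has constant sign on each component of $\gamma^{-1}(B)$. For $\chi\in C_c^\infty(B)$, the coarea formula gives
\[
\int_B|\nabla\phi|\frac{\sigma}{|\sigma|}\cdot\nabla\chi\dd x=\int_\R\int_{\gamma^{-1}(B)}\sign F\,(\chi\circ\gamma)'\dd r\dd t=0 .
\]
Summing over $i$ and using $\sum_i|\nabla\psi_i|=|h||E|$ proves \eqref{key} in $B$.
\end{proof}

\subsection{H\"older Continuous Coefficients}

In case (ii) we may assume $\alpha\le\frac12$ and $s=\frac12-\alpha$. By Schauder theory \cite[Section 8.11]{GT}, $E\in C^{0,\alpha}_\loc$. Fix a ball $B$ with $5B\Subset D$, and set
\[
\cD:=E(x)\cdot\nabla_x+E(y)\cdot\nabla_y,\qquad
\omega(r):=\begin{cases}r^{2\alpha},&\alpha<\frac12,\\ r|\log r|,&\alpha=\frac12.\end{cases}
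\]
The next lemma shows that, in corrected coordinates, $E$ separates points like a field with modulus $\omega$. The expansion \eqref{control} is in the spirit of paracontrolled calculus \cite{GIP}, and the product defining $G_k$ is modelled on the gauge in \cite{Tao}.

\begin{lemma}\label{gauge}
For large $k$ and $\ell=2^{-k}$ there are $C^1$ maps $Z_k(x,y)\in\R^d$ and $G_k(y)\in\R^{d\times d}$, with $|G_k-I|\le\frac14$ and $|\nabla G_k|\le C\ell^{\alpha-1}$, such that for $x,y\in3B$ with $|x-y|\le4\ell$,
\[
|Z_k-G_k(y)(x-y)|\le C\ell^\alpha|x-y|,\qquad|\cD Z_k|\le C\omega(\ell).
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(5B)$ equal $1$ on $4B$. Let $p\in C^{2,\alpha}$ be the Newtonian potential of $\chi\log a$, and put $M=\nabla^2p$. We claim that for nearby $x,y\in3B$,
\begin{equation}\label{control}
|E(x)-E(y)+(M(x)-M(y))E(y)|\le C\omega(|x-y|).
\end{equation}
Fix $y$ and put $w=u+E(y)\cdot\nabla p$, so that the left side is $|\nabla w(x)-\nabla w(y)|$. With $e=a/a(y)-1$, in $4B$ we have
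\[
\Delta w=\dv R-f/a(y),\qquad R=-e\,(E-E(y))+(\log(1+e)-e)E(y).
\]
On $B(y,r)$ we have $|R|\le Cr^{2\alpha}$ and $[R]_{C^{0,\alpha}}\le Cr^\alpha$. Up to a uniformly bounded harmonic function on $4B$, $w$ is the potential of $\dv(\chi R)-\chi f/a(y)$. The potential of the second term has a log-Lipschitz gradient. Split $\chi R$ by a cutoff at scale $r=|x-y|$. By the scaled Schauder estimate, the part in $B(y,4r)$ contributes $O(r^{2\alpha})$ to $\nabla w$. The part outside $B(y,2r)$ contributes at most
\[
Cr\int_{2r<|z-y|<C}|z-y|^{2\alpha-d-1}\dd z\le C\omega(r)
\]
to $\nabla w(x)-\nabla w(y)$. This proves \eqref{control}.

Let $M_k$ be the mollification of $M$ at scale $2^{-k}$, and let $m_k=M_{k+1}-M_k$. Then $|m_k|+|M-M_k|\le C2^{-k\alpha}$ and $|\nabla M_k|\le C2^{k(1-\alpha)}$. For a large $k_0$ define
\[
G_{k_0}=I,\qquad G_{k+1}=G_k(I+m_k).
\]
The stated bounds on $G_k$ follow by induction. For any partial derivative $\partial$, the matrix $H_k=\partial G_k-G_k\partial M_k$ satisfies
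\[
H_{k+1}-H_k=(\partial G_k)m_k-G_km_k\partial M_{k+1}=O(2^{k(1-2\alpha)}).
\]
Hence $|H_k|\le C\omega(\ell)/\ell$. Now put
\[
Z_k=G_k(y)(x-y+Q),\qquad Q=\nabla p(x)-\nabla p(y)-M_k(y)(x-y),
\]
so that $|Q|\le C\ell^\alpha|x-y|$. Let $\partial=E(y)\cdot\nabla_y$, with $G_k,M_k,H_k$ evaluated at $y$. Then
\begin{align*}
\cD Z_k={}&H_k(x-y)+(\partial G_k)Q+G_k(M(x)-M_k)(E(x)-E(y))\\
&+G_k\bigl[E(x)-E(y)+(M(x)-M(y))E(y)\bigr].
\end{align*}
Each of the four terms is $O(\omega(\ell))$.
\end{proof}

In particular, $\frac12|x-y|\le|Z_k|\le2|x-y|$ for large $k$.

\begin{prop}\label{below}
In case {\rm(ii)} with $\alpha<\frac12$, \eqref{key} holds.
\end{prop}

\begin{proof}
Fix $0\le\kappa\in C_c^\infty(B(0,1))$ with integral $1$. Put $K_0(x,y)=\ell^{-d}\kappa(Z_k(x,y)/\ell)$ for $|x-y|\le4\ell$, and $K_0=0$ otherwise. This $C^1$ kernel vanishes for $|x-y|\ge2\ell$, and $|\cD K_0|\le C\ell^{-d-2s}$ by Lemma \ref{gauge}. The function $n(y)=\int K_0(x,y)a(x)\dd x$ satisfies, uniformly on $2B$,
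\[
n=a/\det G_k+o(1),\qquad E\cdot\nabla n=\int(a(x)\cD K_0-f(x)K_0)\dd x=O(\ell^{-2s}).
\]
So $K=K_0/n(y)$ satisfies $|\cD K|\le C\ell^{-d-2s}$ and $\int Ka(x)\dd x=1$. Differentiating the last identity along $E(y)$ and using \eqref{pde} gives
\begin{equation}\label{marg}
\int a(x)\,\cD K\dd x=\int f(x)K\dd x\longrightarrow\frac{f(y)}{a(y)}\qquad\text{boundedly a.e.}
\end{equation}

For $g\in\{a,h,f\}$ let $\bar g(x)=\int K(x,y)g(y)\dd y$, and let $\bar\rho=\bar h/\bar a$. Since $G_k$ varies by $O(\ell^\alpha)$ at scale $\ell$, we have $\bar a\to1$ uniformly. Hence $\bar\rho\to\rho$ and $\bar f\to f/a$ boundedly a.e. The equations for $aE$ and $hE$ give
\[
E\cdot\nabla\bar a=\int a(y)\,\cD K\dd y-\bar f,\qquad E\cdot\nabla\bar h=\int h(y)\,\cD K\dd y .
\]
Let $\Phi\in C^2(\R)$ and $\Psi(r)=\Phi(r)-r\Phi'(r)$. Then
\begin{equation}\label{renorm}
E\cdot\nabla\bigl(\bar a\Phi(\bar\rho)\bigr)=\int\bigl[\Phi(\bar\rho(x))+\Phi'(\bar\rho(x))(\rho(y)-\bar\rho(x))\bigr]a(y)\,\cD K\dd y-\Psi(\bar\rho)\bar f .
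\end{equation}
The bracket equals $\Phi(\rho(y))+O(|\rho(y)-\bar\rho(x)|^2)$.

Multiply \eqref{renorm} by $\chi(x)a(x)$, where $\chi\in C_c^\infty(B)$, and integrate. By Jensen's inequality, the quadratic remainder contributes at most
\[
C\iint_{y,y'\in2B,\ |y-y'|\le4\ell}\frac{|\rho(y)-\rho(y')|^2}{|y-y'|^{d+2s}}\dd y\dd y' .
\]
This tends to $0$ because $\rho\in H^s(2B)$. In the term with $\Phi(\rho(y))$, replace $\chi(x)$ by $\chi(y)$, at a cost $O(\ell^{1-2s})$. By \eqref{marg}, this term tends to $\int\chi\Phi(\rho)f$. By \eqref{pde}, the left side equals $\int\bar a\Phi(\bar\rho)(f\chi-\sigma\cdot\nabla\chi)$. In the limit,
\[
\int\Phi(\rho)\,\sigma\cdot\nabla\chi\dd x=\int\Psi(\rho)f\chi\dd x .
\]
Take $\Phi(r)=(\eps^2+r^2)^{1/2}$, for which $0\le\Psi\le\eps$, and let $\eps\to0$.
\end{proof}

For the endpoint we use Smirnov's theorem \cite{Sm}, see also \cite[Theorem 5.1]{PS}. Let $T$ be a compactly supported vector measure whose divergence is a finite measure. Suppose that no nonzero $\theta T$ with $0\le\theta\le1$ is divergence-free. Then $T=\int T_\gamma\dd\pi$, where the $T_\gamma$ are the tangent measures of simple Lipschitz curves, and $|T|=\int|T_\gamma|\dd\pi$, $|\dv T|=\int|\dv T_\gamma|\dd\pi$.

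\begin{prop}\label{half}
In case {\rm(ii)} with $\alpha=\frac12$, \eqref{key} holds.
\end{prop}

\begin{proof}
Consider two integral curves of $E$ in $3B$. While their distance passes between $2^{-k-3}$ and $2^{-k}$, $|Z_k|$ changes by at least $2^{-k-2}$, at a rate of at most $Ck2^{-k}$. This takes time at least $1/(4Ck)$. Since $\sum_j1/(3j)=\infty$, distinct curves cannot meet. Thus $E$ has a continuous injective local flow $X_t$.

Choose $\tau>0$ so small that $X_t(B)\subset\frac32B$ for $0\le t\le\tau$. Choose $0\le\chi\in C_c^\infty(2B)$ equal to $1$ on $\frac32B$. For $m\in\{a,b\}$, let $T=\chi m\,(1,E)$ on $(0,\tau)\times\R^d$, extended by zero. Testing with the function $t$ shows that Smirnov's theorem applies. The identity for $|T|$ forces a.e.\ curve to be the graph of an integral curve of $E$.

For $\phi\in C_c(B)$, define $\Phi(t,X_t(x))=\phi(x)$ for $x\in B$, and $\Phi=0$ elsewhere. By uniqueness, $\Phi$ is constant on those graphs. Hence $\int\Phi\dd(\dv T)=0$, that is,
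\[
\int\Phi(0,\cdot)\,m\dd x-\int\Phi(\tau,\cdot)\,m\dd x=\int_0^\tau\!\!\int\Phi f\dd x\dd t .
\]
Subtracting the identities for $a$ and $b$ shows that $X_\tau$ maps $h\dd x|_B$ to $h\dd x|_{X_\tau(B)}$. Since $X_\tau$ is injective, the same holds for $|h|$. So $\int_B\phi(X_\tau)|h|=\int_B\phi|h|$ for $\phi\in C^\infty_c(B)$ and all small $\tau$. Differentiating at $\tau=0$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (i) and (ii), \eqref{key} has been shown. In case (iii) we use standard facts on $BV$ functions \cite[Chapter 3]{AFP}. Blowing up $\dv(hE)=0$ at a jump point of $h$ shows that $E$ is tangent to the jump set. Test this equation with $\chi\in C_c^\infty(D)$ times a mollification of $g=\tanh(h/\eps)$. Letting the mollification scale tend to zero, we get
\[
\int g\,hE\cdot\nabla\chi\dd x=-\int\chi h^*E\cdot\dd Dg=-\int\chi\frac{h^*/\eps}{\cosh^2(h^*/\eps)}E\cdot\dd\tilde Dh .
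\]
Here $h^*$ is the precise representative and $\tilde Dh$ is the diffuse part of $Dh$. As $\eps\to0$, dominated convergence gives \eqref{key}.

Proposition \ref{reduce} now yields $hE=0$, which settles (A). Under (B), $E$ and hence $f$ vanish on the open set $\{h\neq0\}$, so this set is empty. Condition (C) implies (A) by Lemma \ref{crit}.
\end{proof}

\section{Sharpness in Three and More Dimensions}

\begin{theorem}\label{sharp}
Let $d\ge3$, let $D$ be a Lipschitz domain, and let $\varphi=0$. Let $\alpha,\beta,s>0$ with $\alpha+\beta<\frac12$ and $\alpha+s<\frac12$. Then there are $f\in C^{0,\alpha}(\bar D)$ with $\min f>0$ and distinct $a,b\in\cA$ with $u_a=u_b$, such that
\[
a\in C^{0,\alpha}(\bar D),\qquad b/a\in C^{0,\beta}(\bar D)\cap H^s(D).
\]
If $\beta=\alpha$, one can also achieve $a,b\in H^s(D)$.
\end{theorem}

We write $x=(t,y)\in\R\times\R^n$ with $n=d-1$. We first realize maps of $\R^n$ by gradient lines, and then use shears to create a transported quantity from zero.

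\subsection{Prescribing Gradient Lines}

A \emph{slab} of thickness $L$ is a function $q\in C^3_c(\R^d)$ supported in $[0,L]\times\R^n$ with $|\nabla q|\le\frac12$. The gradient lines of $U=t+q$ are the graphs of the solutions of
\begin{equation}\label{ode}
\dot y=\nabla_yq/(1+\partial_tq).
\end{equation}
The \emph{transit map} is $y(0)\mapsto y(L)$. Stacking slabs composes their transit maps. The slab $-q(L-t,y)$ has the inverse transit map, and $\eps q(\cdot/\eps)$ has the rescaled one.

It is known that brackets of gradient fields generate all vector fields \cite{KMP,AG}. We need an exact, quantitative and compactly supported version.

\begin{lemma}\label{slab}
There are $L\ge1$ and $C,\eta_0>0$, depending only on $n$, with the following property. Let $w\in C^6_c(\R^n,\R^n)$ with $\|w\|_{C^6}\le\eta^2\le\eta_0^2$. Then $\id+w$ is the transit map of a slab $q$ of thickness $L$ with $\|q\|_{C^3}\le C\eta$, which vanishes where $\dist(y,\supp w)>4$. If $\id+w$ preserves volume, there is also a function $A$, equal to $1$ there and for $t\notin(0,L)$, with $\|A-1\|_{C^1}\le C\eta$ and $\dv(A\nabla(t+q))=0$.
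\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} Let $z\in C_c^\infty(\R^n,\R^n)$. We construct a smooth slab of size $O(\eta)$ and thickness $8n+1$, supported within distance $1$ of $\supp z$ in $y$, with transit map $\id+\eta^2z+O(\eta^3)$. These bounds hold in every $C^m$, with constants depending only on bounds for $z$ and its derivatives.

Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. The slab $\eta\chi(t)p(y)$ has transit map $\id+\eta\nabla p+O(\eta^2)$, which is smooth in $\eta$. The commutator of the maps for $p_1$ and $p_2$ is realized by four slabs, and equals
\[
\id+\eta^2\bigl(2\nabla^2p_2\nabla p_1-\nabla(\nabla p_1\cdot\nabla p_2)\bigr)+O(\eta^3).
\]
Let $\zeta$ be a cutoff equal to $1$ near $\supp z$. For each $j$ use the two pairs
\[
(p_1,p_2)=(\tfrac12z_j\sin y_j,\,-\zeta\cos y_j),\qquad(p_1,p_2)=(\tfrac12z_j\cos y_j,\,\zeta\sin y_j).
\]
Their terms $2\nabla^2p_2\nabla p_1$ add up to $z_je_j$. One more slab, of the form $\eta^2\chi p$, cancels the gradient terms.

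\emph{Step 2: iteration.} Mollify $w$ at scale $\eps$, using a kernel in the unit ball whose moments of orders $1,\dots,5$ vanish. Then $|\nabla^m(w-w_\eps)|\le C\eps^{6-m}\eta^2$ for $m\le6$. Step 1 with $z=\eta^{-2}w_\eps$ gives a transit map $T$ such that $(\id+w)\circ T^{-1}=\id+\tilde w$ with
\[
|\nabla^m\tilde w|\le C\eps^{6-m}\eta^2+C_\eps\eta^3,\qquad m\le6 .
\]
Fix $\eps\le\frac12$ small, and then $\eta_0$ small. The rescaled residual $w_1=\eps^{-1}\tilde w(\eps\,\cdot)$ satisfies
\[
\|w_1\|_{C^6}\le C\eps^5\eta^2+C_\eps\eta^3\le(\eps^2\eta/2)^2 .
\]
Repeat the procedure with $w_1$, and so on. In the original variables, the $j$th slab has thickness $(8n+1)\eps^j$ and $C^3$ norm at most $C\eps^{-2j}(\eps^2/2)^j\eta=C2^{-j}\eta$. It enlarges the support by at most $2\eps^j$. The stack of all these slabs converges in $C^3$ and has transit map $\id+w$.

\emph{Step 3: the coefficient.} Let $Y_t$ be the flow of \eqref{ode}. Define $m(t,Y_t(y))=1/\det\nabla Y_t(y)$ and $A=m/(1+\partial_tq)$. Then $\dv(A\nabla(t+q))=0$ is the continuity equation for $m$. If $Y_L$ preserves volume, then $m=1$ for $t\ge L$.
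\end{proof}

\subsection{The Construction}

Recursive schedules of stirring steps also appear in work on anomalous dissipation, for instance \cite{HR}.

\begin{prop}\label{local}
Let $d,\alpha,\beta,s$ be as in Theorem \ref{sharp}. There are compactly supported functions $U-t\in C^{1,\alpha}$, $A-1\in C^{0,\alpha}$ and $0\neq\varrho\in C^{0,\beta}\cap H^s$ on $\R^d$ with
\[
\dv(A\nabla U)=\dv(\varrho A\nabla U)=0 .
\]
The norms $\|A-1\|_\infty$ and $\|\nabla U-e_1\|_\infty$ can be made arbitrarily small. If $\beta=\alpha$, then $A-1\in H^s$.
\end{prop}

\begin{proof}
Let $K$ be large and let $C_0$ be an absolute constant specified below. Put
\[
\ell_k=K^{-k},\qquad\mu=\tfrac14K^{1-\beta},\qquad N=\lceil4C_0K^{2\beta}\rceil .
\]
We fix $K$ such that $\mu\ge1$ and
\begin{equation}\label{K}
4N<K^{1-2\alpha},\qquad4N<K^{1-2\alpha+2\beta-2s}.
\end{equation}
This is possible because $\alpha+\beta<\frac12$ and $\alpha+s<\frac12$. Constants $C$ may depend on $K$, but never on $k$.

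\emph{Step 1: shears.} For $\{i,j\}=\{1,2\}$ and $p\in\{0,1\}$ let
\[
F(y)=y+\ell_k\sin(\mu y_i/\ell_k+p\pi/2)\,e_j,\qquad c(y)=\cos(\mu y_i/\ell_k+p\pi/2).
\]
Cut off the stream function of this shear. On $\{|y|<4\}$, $F$ is then the time-one map of a divergence-free field supported in $\{|y|<6\}$. After rescaling by $\ell_k$, this field is bounded in every $C^m$ uniformly in $k$.

Let $M_k=\lceil M\ell_k^{-2\alpha}\rceil$ with $M$ large. Apply Lemma \ref{slab} to the rescaled flow at time $1/M_k$, stack $M_k$ copies, and scale back. We obtain a slab of thickness $T_k=LM_k\ell_k$, supported in $\{|y|\le10\}$, whose transit map is $F$ on $\{|y|<4\}$. It comes with a coefficient $A$, and
\begin{equation}\label{slabbd}
|\nabla q|+|A-1|+\ell_k(|\nabla^2q|+|\nabla A|)\le CM^{-1/2}\ell_k^\alpha .
\end{equation}
Its flow satisfies $|Y_t-\id|\le C\ell_k$, and $Y_t^{-1}(y)$ is $C$-Lipschitz in $(t,y)$. The same construction applies to $F^{-1}$. Transport through the slab for $F$ changes a function $\varrho(y)$ supported in $\{|y|<3\}$ into $\varrho\circ F^{-1}$.

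\emph{Step 2: tasks.} Let $r_k=1+\sum_{m<k}\ell_m<3$. A \emph{task} of generation $k$ is a pair $(j,\phi)$, where $j\in\{1,2\}$ and $\phi\in C^2(\R^n)$ is supported in $\{|y|\le r_k\}$ with
\[
|\nabla^m\phi|\le\ell_k^{1+\beta-m},\qquad m=0,1,2 .
\]
Its effect is to change $\varrho$ into $\varrho+\partial_j\phi$. It occupies a $t$-interval of length $\tau_k=4\sum_{m\ge0}(4N)^mT_{k+m}$. By \eqref{K} we have $\ell_k\le\tau_k\le CM\ell_k^{1-2\alpha}$, and $\tau_k=4T_k+4N\tau_{k+1}$.

To \emph{refine} the task, fill its interval with the following sequence, first for $p=0$ and then for $p=1$:
\begin{enumerate}[(a)]
\item the slab for $F$;
\item $N$ copies of the task $(i,-(\mu N)^{-1}c\cdot(\phi\circ F^{-1}))$;
\item the slab for $F^{-1}$;
\item $N$ copies of the task $(i,(\mu N)^{-1}c\,\phi)$.
\end{enumerate}
For $m\le2$, the $m$th derivatives of $c\cdot(\phi\circ F^{-1})$ and of $c\phi$ are bounded by $C_0\mu^m\ell_k^{1+\beta-m}$, with an absolute constant $C_0$. Since $\mu\le K$ and $\mu N\ge C_0K^{1+\beta}$, the new tasks are of generation $k+1$.

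We have $c\circ F=c$ and $(\partial_i(\phi\circ F^{-1}))\circ F=\partial_i\phi-\mu c\,\partial_j\phi$. So the sequence (a)--(d) adds to $\varrho$ the function
\[
-\mu^{-1}\bigl[\partial_i(c\cdot(\phi\circ F^{-1}))\bigr]\circ F+\mu^{-1}\partial_i(c\phi)=c^2\partial_j\phi .
\]
The two values of $c^2$ add up to $1$. Hence refining a task does not change its effect.

\emph{Step 3: approximate solutions.} Let $\cS_0$ consist of two consecutive tasks $(1,\phi_0)$ and $(1,-\phi_0)$ on $[0,2\tau_0]$, with $\phi_0\neq0$. Obtain $\cS_{k+1}$ by refining all $2(4N)^k$ tasks of $\cS_k$. Let $U_k=t+q$ and $A_k=A$ in each slab of $\cS_k$, and let $U_k=t$, $A_k=1$ elsewhere.

Define $\varrho_k$ to be zero for $t\le0$, constant along \eqref{ode} in slabs, and affine in $t$ across each task, with the prescribed effect. It vanishes again for $t\ge2\tau_0$. By induction, it is supported in $\{|y|\le r_k\}$ at the start of each task. We have
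\begin{equation}\label{approx}
\dv(A_k\nabla U_k)=0,\qquad\dv(\varrho_kA_k\nabla U_k)=\dv_y\mathbf r_k,
\end{equation}
where $\mathbf r_k=\tau_k^{-1}\phi\,e_j$ on the interval of the task $(j,\phi)$ and $\mathbf r_k=0$ elsewhere. By \eqref{K}, $\|\mathbf r_k\|_{L_1}\le C(4N)^k\ell_k^{1+\beta}\to0$.

\emph{Step 4: convergence.} Let $g_k$ be the largest Lipschitz constant in $y$ of $\varrho_k$ at the start of a task of $\cS_k$. Refine a task with initial state $\varrho$. At the ends of the new slabs and tasks, the state is $\varrho+\theta$ or $(\varrho+\theta)\circ F^{-1}$. Here $\theta$ is a bounded linear combination of the functions $c^2\partial_j\phi$ and $\mu^{-1}\partial_i(c\phi)$, so $|\theta|\le C\ell_k^\beta$ and $|\nabla\theta|\le C\ell_k^{\beta-1}$. Thus
\[
g_{k+1}\le(1+\mu)(g_k+C\ell_k^{\beta-1})\le\tfrac12K^{1-\beta}(g_k+C\ell_k^{\beta-1}),
\]
which gives $g_k\le C\ell_k^{\beta-1}$.

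The difference $\delta_k=\varrho_{k+1}-\varrho_k$ vanishes outside the task intervals of $\cS_k$. The bounds on $Y_t$, $\theta$, $g_k$ and $\tau_k$ give
\[
|\delta_k|\le C\ell_k^\beta,\qquad|\nabla_{t,y}\delta_k|\le C\ell_k^{\beta-1},\qquad|\supp\delta_k|\le CM(4N)^k\ell_k^{1-2\alpha}.
\]
The first two bounds show that $\varrho_k$ converges uniformly to some $\varrho\in C^{0,\beta}$. Interpolation between $L_2$ and $H^1$ gives $\|\delta_k\|_{H^s}^2\le CM(4N)^k\ell_k^{1-2\alpha+2\beta-2s}$. This decays geometrically by \eqref{K}, so $\varrho\in H^s$.

By \eqref{slabbd}, the increments of $A_k$ and $\nabla U_k$ obey the same three bounds with $\alpha$ in place of $\beta$, and with a factor $M^{-1/2}$ in the first two. They yield limits $A$ and $U$ with the asserted properties. Finally, we pass to the limit in \eqref{approx} and note that $\varrho(\tau_0,\cdot)=\partial_1\phi_0\neq0$.
\end{proof}

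\begin{proof}[Proof of Theorem \ref{sharp}]
Let $v\in V\cap C(\bar D)$ solve $-\Delta v=1$, and let $m=\max v$. Choose a smooth $g$ on $\R$ with $g'>0$, $g''<0$ and $m/3\le g(x_1)\le2m/3$ on $\bar D$. Let $\Theta$ be smooth and convex, with $\Theta(r)=\max\{r,0\}$ for $|r|\ge m/4$. Put $u_0=v-\Theta(v-g(x_1))$. Then $u_0=v$ near $\partial D$, and $u_0=g(x_1)$ on some ball $B\Subset D$. Moreover,
\[
-\Delta u_0=(1-\Theta')-\Theta'g''+\Theta''|\nabla(v-g)|^2
\]
is smooth, positive, and equal to $1$ near $\partial D$.

Rescale and translate the functions of Proposition \ref{local} so that $U-x_1$, $A-1$ and $\varrho$ are supported in $B$. Let $a_0=(\lambda+\Lambda)/2$. Outside $B$ put $u=u_0$ and $a=b=a_0$. In $B$ put
\[
u=g(U),\qquad a=a_0A,\qquad b=a\bigl(1+\eps\varrho/g'(U)\bigr).
\]
Then $(b-a)\nabla u=\eps a_0\varrho A\nabla U$ is divergence-free. The source $f:=-\dv(a\nabla u)$ equals $-a_0g''(U)A|\nabla U|^2$ in $B$ and $-a_0\Delta u_0$ outside $B$. It is therefore positive and in $C^{0,\alpha}(\bar D)$. If $\eps$ and $\|A-1\|_\infty$ are small, then $a,b\in\cA$.
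\end{proof}

\section{Counterexamples for a Prescribed Source Term}

The source in Theorem \ref{sharp} is part of the construction. At the price of a smaller exponent, it can be prescribed.

\begin{theorem}\label{every}
Let $d\ge3$ and $0<\theta<1$. There is $\alpha_0=\alpha_0(d,\theta)>0$ with the following property. Let $\varphi\in H^1(D)$ and $f\in V'$. Suppose that on some ball $B\Subset D$ we have $f=f_0+\dv F$ with $f_0\in L_\infty$ and $F\in C^{0,\theta}$. Then there are distinct $a,b\in\cA\cap C^{0,\alpha_0}(\bar D)$, equal to the same constant outside $B$, with $u_a=u_b$.
\end{theorem}

The proof is a convex integration scheme in the manner of \cite{DS}. It uses one-dimensional laminates as in \cite{MS}.

Let $a_0=(\lambda+\Lambda)/2$ and $u_0=u_{a_0}$. After shrinking $B$, we have $\nabla u_0\in C^{0,\theta}(\bar B)$. If $\nabla u_0=0$ on $B$, the theorem is obvious. Otherwise we rotate coordinates and shrink $B$ so that all $|\partial_iu_0|\ge2\kappa$ on $B$, for some $0<\kappa<(\Lambda-\lambda)/4$.

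A \emph{state} is a map $z=(a,\rho,E,\sigma,w)$ on $B$, with $a,\rho$ scalar and $E,\sigma,w$ vector valued. The five components are now independent. The \emph{defects} are
\[
S=\sigma-aE,\qquad R=w-\rho\sigma .
\]
We start from $z_0=(a_0,0,\nabla u_0,a_0\nabla u_0,0)$. An increment $\zeta\in C_c^\infty$ is \emph{admissible} if $\zeta_\sigma$ and $\zeta_w$ are divergence-free and $\zeta_E$ is the gradient of a $C_c^\infty$ function.

\begin{lemma}\label{wave}
Let $|\xi|=1$, $p\ge2$, and let $\eta$ be small. Let $\Gamma(x,s)$ be state valued, compactly supported in $x$ and $2\pi$-periodic in $s$, with $\|\Gamma\|_{C^{0,\theta/2}}\le\eta^{-p}$. Assume that $\Gamma_E\parallel\xi$ and $\Gamma_\sigma,\Gamma_w\perp\xi$, and that these three have mean zero in $s$. Then there are $\nu\ge\eta^{-p}$ and an admissible $\zeta$, supported within distance $\eta^p$ of the support of $\Gamma$, with
\[
|\zeta(x)-\Gamma(x,\nu\xi\cdot x)|\le\eta^2,\qquad\|\zeta\|_{C^1}\le\eta^{-p'},\qquad p'=p'(p,\theta).
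\]
\end{lemma}

\begin{proof}
Mollify $\Gamma$ at a scale that is a high power of $\eta$. This preserves the constraints. Let hats denote periodic primitives in $s$, and evaluate everything at $(x,\nu\xi\cdot x)$. Put $\zeta_a=\Gamma_a$, $\zeta_\rho=\Gamma_\rho$,
\[
\zeta_E=\nu^{-1}\nabla(\xi\cdot\hat\Gamma_E),\qquad\zeta_\sigma=\nu^{-1}\dv(\hat\Gamma_\sigma\otimes\xi-\xi\otimes\hat\Gamma_\sigma),
\]
and define $\zeta_w$ like $\zeta_\sigma$. These differ from $\Gamma$ by $\nu^{-1}$ times $x$-derivatives of $\hat\Gamma$. It suffices to take for $\nu$ a high power of $\eta^{-1}$.
\end{proof}

\begin{lemma}\label{stage}
Let $c=1/(d2^{d+1})$. There is $P=P(d,\theta)$ such that the following holds for small $\eta$ and $0<\ell\le1$. Suppose that
\[
|z-z_0|\le\kappa,\qquad[z]_{C^{0,\theta}}\le\ell^{-\theta},\qquad|R|\le\eta,\qquad|S|\le\eta^{1/2},
\]
and that $R,S$ vanish outside a ball $B'$ with $\frac14B\subset B'\subset\frac12B$. Then there is an admissible $\zeta$, supported within distance $\eta$ of $B'$, with $|\zeta|\le C\eta^c$ and $|\nabla\zeta|\le\eta^{-P}/\ell$, such that the defects of $z+\zeta$ satisfy $|R|\le C\eta^{1+c}$ and $|S|\le C\eta^{3/4}$.
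\end{lemma}

\begin{proof}
Rescale so that $\ell=1$. We apply Lemma \ref{wave} in a number of steps depending only on $d$. At each step the H\"older norms of the current state, and hence of $\Gamma$, are bounded by a power of $\eta^{-1}$ depending only on $d$ and $\theta$. This gives $P$. Each step changes the defects as computed below from $\Gamma$, up to $O(\eta^2)$. Unlisted components of $\Gamma$ are zero, and symbols without superscript refer to the current state.

\emph{Reducing $R$.} Let $\sigma^0,R^0$ belong to the given state. Take a grid of cubes $Q$ of side $r=\eta^{2/\theta}$ and centers $x_Q$. Take a smooth partition $\sum_Q\chi_Q^2=1$ by translates of one function $\chi_Q\ge0$ supported in $\frac32Q$. Keep only the cubes for which $\supp\chi_Q$ meets $B'$. They form $2^d$ families, and within each family the supports are at least $r/2$ apart.

Number the pairs consisting of a family and an index $j\le d$ by $m=1,\dots,d2^d$. In step $m$, for each cube of the family choose $\xi\perp e_j,\sigma^0(x_Q)$. This is where $d\ge3$ is used. Put
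\begin{gather*}
\Gamma_\rho=\eta^{mc}\chi_Q\cos s,\qquad\Gamma_\sigma=2\eta^{-mc}\chi_QR^0_j\cos s\;e_j,\\
\Gamma_w=\Gamma_\rho\,\sigma^0(x_Q)+\rho\,\Gamma_\sigma+\chi_Q^2R^0_j\cos2s\;e_j .
\end{gather*}
We take $p>2/\theta$ in Lemma \ref{wave}, so that the increments for these cubes have disjoint supports. On each of them, $R$ changes by
\[
-\chi_Q^2R^0_je_j+\Gamma_\rho\,(\sigma^0(x_Q)-\sigma).
\]
Before step $m$ we have $|\sigma^0(x_Q)-\sigma|\le C\eta^{1-(m-1)c}$ on $\supp\chi_Q$, so the last term is $O(\eta^{1+c})$. Also $mc\le\frac12$. After all these steps, the state $z^1$ therefore satisfies $|R^1|\le C\eta^{1+c}$ and $|S^1|\le C\eta^{1/2}$.

\emph{Reducing $S$.} Let $\Pi_i$ be the orthogonal projection onto $e_i^\perp$. Put
\[
\gamma=\max_i|S^1_i/E^1_i|,\qquad\gamma_i=\gamma-S^1_i/E^1_i\ge0,\qquad\gamma_0=\gamma-\sum_{i=1}^d\gamma_i .
\]
These functions are $O(\eta^{1/2})$, and $S^1=\gamma_0E^1+\sum_{i=1}^d\gamma_i\Pi_iE^1$. For $i=1,\dots,d$ in turn, take $\xi=e_i$, $t=(2\gamma_i/a^1)^{1/2}=O(\eta^{1/4})$ and $\tilde a=a/(1+t\cos s)$. The mean of $\tilde a$ in $s$ is
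\[
\langle\tilde a\rangle=a(1-t^2)^{-1/2}=a+\gamma_i+O(\eta^{3/4}).
\]
Put
\[
\Gamma_a=\tilde a-a,\qquad\Gamma_E=tE_i\cos s\;e_i,\qquad\Gamma_\sigma=(\tilde a-\langle\tilde a\rangle)\Pi_iE,\qquad\Gamma_w=\rho\,\Gamma_\sigma .
\]
This leaves $R$ unchanged, and changes $S$ by $-(\langle\tilde a\rangle-a)\Pi_iE=-\gamma_i\Pi_iE^1+O(\eta^{3/4})$. A last step with $\Gamma_a=\gamma_0$ removes the term $\gamma_0E^1$ up to $O(\eta^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Choose $\ell_0\le1$ with $[z_0]_{C^{0,\theta}}\le\ell_0^{-\theta}$, and then $\eta_0$ small. Starting from $z_0$ and $B'=\frac14B$, iterate Lemma \ref{stage} with $\eta_{k+1}=\eta_k^{1+c/2}$ and $\ell_{k+1}=\eta_k^{P+1}\ell_k$. The hypotheses persist, since $\sum_k\eta_k^c$ is small.

We have $\ell_k\ge\ell_0\eta_k^{2(P+1)/c}$. So the increments satisfy $|\zeta_k|\le C\eta_k^c$ and $|\nabla\zeta_k|\le C\eta_k^{-P'}$, with $P'=P'(d,\theta)$. By interpolation, $\sum_k\zeta_k$ converges in $C^{0,\alpha_0}$ for $\alpha_0<c/(c+P')$.

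The limit has $R=S=0$ and $E=\nabla u$ with $u-u_0\in C^1_c(B)$. It also has $\dv\sigma=-f$ and $\dv w=0$, with $w$ compactly supported in $B$. Extend $a$ by $a_0$ and $\rho$ by $0$, and put $b=a(1+\rho)$. Then $a,b\in\cA$ and $u_a=u_b=u$.

The very first step produces $\sup|\rho|\ge\eta_0^c/2$, because $\chi_Q=1$ on $\frac12Q$. All later changes of $\rho$ add up to $O(\eta_0^{c(1+c/2)})$. Hence $a\ne b$.
\end{proof}

\section{Conclusions and Open Problems}

Identifiability from one solution depends on the dimension. In the plane no regularity of the coefficients is needed. For $d\ge3$, bounded sources, $a\in C^{0,\alpha}$ and $b/a\in H^s$, the exact condition is $\alpha+s\ge\frac12$, including the endpoint.

Three questions remain for $d\ge3$. The first is the borderline case $a,b\in C^{0,1/4}$ without further regularity. The second is whether the sharp exponents of Theorem \ref{sharp} can be reached for a prescribed source such as $f\equiv1$; Theorem \ref{every} gives only a small exponent. The third is whether some $f\in V'$ that is too rough for Theorem \ref{every} on every ball makes $a\mapsto u_a$ injective on $\cA$. We have also not addressed quantitative stability.

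\begin{thebibliography}{99}
\bibitem{AG} M. Abdelgalil and T. T. Georgiou, \emph{The holonomy of optimal mass transport: the smooth case}, arXiv:2608.15585.
\bibitem{ABC} G. Alberti, S. Bianchini, and G. Crippa, \emph{A uniqueness result for the continuity equation in two dimensions}, J. Eur. Math. Soc. 16 (2014).
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, and J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001).
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford, 2000.
\bibitem{APR} L. Ambrosio, A. C. Ponce, and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020).
\bibitem{BN} M. Bachmayr and V. K. Nguyen, \emph{Identifiability of diffusion coefficients for source terms of non-uniform sign}, arXiv:1809.05178.
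\bibitem{BG} S. Bianchini and N. A. Gusev, \emph{Steady nearly incompressible vector fields in 2D: chain rule and renormalization}, arXiv:1408.2932.
\bibitem{BT} S. Bianchini and D. Tonon, \emph{A decomposition theorem for BV functions}, Commun. Pure Appl. Anal. 10 (2011).
\bibitem{Bo} A. Bonito, A. Cohen, R. DeVore, G. Petrova, and G. Welper, \emph{Diffusion coefficients estimation for elliptic partial differential equations}, SIAM J. Math. Anal. 49 (2017).
\bibitem{CG} C. Chicone and J. Gerlach, \emph{A note on the identifiability of distributed parameters in elliptic equations}, SIAM J. Math. Anal. 18 (1987).
\bibitem{CCS} M. Colombo, G. Crippa, and M. Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE 9 (2023).
\bibitem{CET} P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
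\bibitem{CGSW} G. Crippa, N. Gusev, S. Spirito, and E. Wiedemann, \emph{Failure of the chain rule for the divergence of bounded vector fields}, Ann. Sc. Norm. Super. Pisa 17 (2017).
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013).
\bibitem{De} N. Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris 337 (2003).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GIP} M. Gubinelli, P. Imkeller, and N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015).
\bibitem{GK} N. A. Gusev and M. V. Korobkov, \emph{The Nelson conjecture and chain rule property}, arXiv:2411.09338.
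\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{A universal total anomalous dissipator}, preprint, 2025.
\bibitem{Hu} L. Huysmans, \emph{The sharp well-posedness threshold for transport and applications to fluid equations}, arXiv:2612.05928.
\bibitem{KMP} B. Kazandjian, O. Mohsen, and E. Pozzoli, \emph{The Lie algebra generated by gradient vector fields}, arXiv:2607.26890.
\bibitem{MS} A. Marino and S. Spagnolo, \emph{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$}, Ann. Scuola Norm. Sup. Pisa 23 (1969).
\bibitem{OA} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, github.com/openai/math, 2026.
\bibitem{PS} E. Paolini and E. Stepanov, \emph{Decomposition of acyclic normal currents in a metric space}, J. Funct. Anal. 262 (2012).
\bibitem{Ri} G. R. Richter, \emph{An inverse problem for the steady state diffusion equation}, SIAM J. Appl. Math. 41 (1981).
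\bibitem{Sm} S. K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. 5 (1994).
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I}, Internat. Math. Res. Notices (2001).
\end{thebibliography}

\end{document}
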